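\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\allowdisplaybreaks

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}
\title{Hilbert functions of powers of general forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g_1,\ldots,g_r$ be general forms of degree $d\ge 2$ in $n<r$ variables over a field of characteristic zero. Nicklasson has conjectured that the ideal $(g_1^k,\ldots,g_r^k)$ has the same Hilbert function as an ideal generated by $r$ general forms of degree $kd$. We prove that the two Hilbert functions agree, and take the value predicted by Fr\"oberg, in every degree $t$ such that
$$
|t-\tau kd|>Ck\sqrt{d\log d}.
$$
Here $\tau$ is an explicit algebraic number, and $\tau$ and $C$ depend only on $n$ and $r$. Thus the conjecture holds asymptotically as $d\rightarrow\infty$, uniformly in the exponent $k$.

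The proof locates all of the Koszul homology of $g_1^k,\ldots,g_r^k$. It combines a divisibility property of elements annihilated by a power of a generic form with an inequality for the growth of submodules.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=K[x_1,\ldots,x_n]$ be a polynomial ring over a field $K$ of characteristic zero. For positive integers $r$ and $D$, write
$$
\frac{(1-z^D)^r}{(1-z)^n}=\sum_{t\ge 0}e(t)z^t.
$$
Put $F(t)=e(t)$ if $e(j)>0$ for $0\le j\le t$, and $F(t)=0$ otherwise. Fr\"oberg's conjecture \cite{Fr} asserts that $F$ is the Hilbert function of $S/I$ when $I$ is generated by $r$ general forms of degree $D$. This is clear if $r\le n$. It is known if $n\le 2$ \cite{Fr}, if $n=3$ \cite{An} and if $r=n+1$ \cite{St}. Other ranges of degrees are treated by Hochster and Laksov \cite{HL}, Nenashev \cite{Ne} and Boij, Dannetun and Lundqvist \cite{BDL}.

Nicklasson conjectured in \cite{Ni} that the Hilbert function does not change if the generators are required to be powers $g_1^k,\ldots,g_r^k$, where the $g_i$ are general forms of degree $d\ge 2$ and $D=kd$. The problem is also discussed in \cite{FLOS}. The number of parameters in such an ideal does not grow with $k$, and the corresponding statement for $d=1$ is false (\cite{Ia}, \cite{BL}). Shapiro \cite{Sh} has shown that it can also fail for products of powers of distinct linear forms.

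The closest earlier work is that of Dinh and H\`a \cite{DH}. They use the Frobenius map to pass from known Hilbert functions, such as those given by Anick's theorem, to intervals of degrees in which powers have the expected Hilbert function. For six products of powers of linear forms in four variables, Wang \cite{W} obtains the expected Hilbert function outside a narrow window of degrees.

We prove Nicklasson's conjecture outside such a window for all $n$ and $r$, with a bound that is uniform in $k$. The position of the window is given by the function
\begin{equation}\label{eqchi}
\chi_{n,r}(u)=\frac{1}{(n-1)!}\sum_{0\le j\le u}(-1)^j\binom rj(u-j)^{n-1},
\end{equation}
where $0^0=1$. For $r\ge n$ this is a derivative of a cardinal B-spline \cite{Sc}. By Lemma \ref{LemmaSpline}, it changes sign exactly $r-n$ times, at points $a_1<\cdots<a_{r-n}$ of the interval $(0,r)$. We put $a_0=0$, $a_{r-n+1}=r$ and $\tau=a_1$. For instance, $\tau=(5+\sqrt5)/4$ if $n=3$ and $r=5$.

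\begin{Theorem}\label{TheoremMain}
Suppose that $r>n\ge 2$. There is a constant $C$, depending only on $n$ and $r$, with the following property. Let $d\ge 2$ and $k\ge 1$, let $g_1,\ldots,g_r$ be general forms of degree $d$, and put $I=(g_1^k,\ldots,g_r^k)$ and $D=kd$. Then
$$
\dim_K(S/I)_t=F(t)\quad\mbox{ whenever }\quad |t-\tau D|>Ck\sqrt{d\log d}.
$$
More precisely, the Koszul complex of $g_1^k,\ldots,g_r^k$ has no higher homology in the degrees below this window, and $I_t=S_t$ in the degrees above it.
\end{Theorem}

The same conclusion then holds for general forms of degree $D$, by semicontinuity (Theorem \ref{TheoremFamily}). So the two Hilbert functions in Nicklasson's conjecture agree outside the window.

Theorem \ref{TheoremMain} does not prove the conjecture in full. It leaves the exact values inside the window undetermined, and it has content only when $d$ is large in terms of $n$ and $r$. It does determine the leading term in every degree.

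\begin{Theorem}\label{TheoremAsym}
With the notation of Theorem \ref{TheoremMain}, we have for all $t$ that
$$
\dim_K(S/I)_t=F(t)+O\Big(D^{n-1}\sqrt{\frac{\log d}{d}}\Big),
$$
and
$$
\frac{\dim_KS/I}{D^n}=\int_0^{\tau}\chi_{n,r}(u)\,du+O\Big(\frac{\log d}{d}\Big).
$$
The implied constants depend only on $n$ and $r$.
\end{Theorem}

Our induction requires control of every Koszul homology module, and not only of $S/I$. We write $H_i(f)$ for the Koszul homology of a sequence of forms $f$.

\begin{Theorem}\label{TheoremKoszul}
Suppose that $r\ge n\ge 1$. There is a constant $C$, depending only on $n$ and $r$, such that for all $d\ge 2$, $k\ge 1$ and $0\le i\le r-n$, and general forms $g_1,\ldots,g_r$ of degree $d$, the module $H_i(g_1^k,\ldots,g_r^k)$ is concentrated in the degrees $t$ with
$$
a_ikd-Ck\sqrt{d\log(kd)}\le t\le a_{i+1}kd+Ck\sqrt{d\log(kd)}.
$$
\end{Theorem}

Theorem \ref{TheoremKoszul} is proven together with an inequality which says that a submodule of $H_i$ grows, in proportion, almost as fast as $H_i$ is expected to grow. In Theorem \ref{TheoremE} we obtain this inequality by restricting to a generic hyperplane. In Theorem \ref{TheoremV} we use it to add one more generator $g^k$. The link between the two is Lemma \ref{LemmaDiv}. Starting from an element annihilated by $g^k$, this lemma produces a sequence of subspaces, and the growth inequality forces their dimensions to increase exponentially. Theorem \ref{TheoremMain} follows at once when $k$ is bounded by a power of $d$. For larger $k$ we reduce modulo a prime close to $k$, and use the case $k=1$ of Theorem \ref{TheoremKoszul}.

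Several ingredients are familiar from other settings. Differentiating with respect to the coefficients of a generic form is the method behind the Grauert--M\"ulich theorem and Flenner's restriction theorem \cite{Fl}. The subspaces in Lemma \ref{LemmaDiv} are modelled on the Wong sequences of \cite{IKQS}. The containments used in Theorem \ref{TheoremE} are a version for modules of the Borel invariance of generic initial ideals \cite{Gr}. The use of Frobenius to compare forms with their powers appears in \cite{DH}.

In Section \ref{SecCons} we prove Theorem \ref{TheoremAsym} and extend Theorem \ref{TheoremMain} to other families of forms.

\section{Preliminary results}\label{SecPrelim}

Throughout, $d\ge 2$ and $k\ge 1$, and we put
$$
D=kd,\qquad w=k\sqrt{d\log D},\qquad \eta=w/D.
$$
Then $w\ge k$ and $\eta w=k\log D$. A constant is a positive real number which depends only on $n$ and $r$, and the same is understood in the notation $O(\;)$. For an extension field $L$ of $K$ and a $K$-vector space $M$, we write $M_L=M\otimes_KL$.

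Forms are called generic if their coefficients are algebraically independent over $\QQ$. By semicontinuity, the Koszul homology of the $k$-th powers of general forms has the same dimension in a given degree as it has for generic forms. Only finitely many degrees will matter. We may therefore enlarge $K$ and assume that $g_1,\ldots,g_r$ are generic. We write $f=(g_1^k,\ldots,g_r^k)$.

Suppose that $r\ge n$. Then $H_i(f)$ is the Koszul homology of $g_{n+1}^k,\ldots,g_r^k$ on the Artinian Gorenstein ring $S/(g_1^k,\ldots,g_n^k)$, which has length $D^n$ and socle degree $n(D-1)$. Hence $H_i(f)=0$ for $i>r-n$, all of the homology lies in degrees $0\le t\le rD-n$, and
\begin{equation}\label{eqlength}
\dim H_i(f)\le 2^rD^n.
\end{equation}
The self-duality of the Koszul complex gives
\begin{equation}\label{eqdual}
\dim H_i(f)_t=\dim H_{r-n-i}(f)_{rD-n-t}.
\end{equation}

We use two standard exact sequences (Section 1.6 of \cite{BH}). If $f'$ is a sequence of forms and $\phi$ is a form, then
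\begin{equation}\label{eqadd}
0\rightarrow H_i(f')/\phi H_i(f')\rightarrow H_i(f',\phi)\rightarrow (0:_{H_{i-1}(f')}\phi)(-\deg\phi)\rightarrow 0
\end{equation}
is exact. If $y$ is a nonzero linear form and $\overline f$ is the image of $f$ in $S/yS$, then
\begin{equation}\label{eqrestrict}
0\rightarrow H_i(f)/yH_i(f)\rightarrow H_i(\overline f)\rightarrow (0:_{H_{i-1}(f)}y)(-1)\rightarrow 0
\end{equation}
is exact. If the coefficients of $y$ are new indeterminates, then $\overline f$ consists of the $k$-th powers of generic forms of degree $d$ in $n-1$ variables.

The following two results are needed in Lemma \ref{LemmaDiv} and in the proof of Theorem \ref{TheoremMain} respectively.

\begin{Theorem}\label{TheoremReg}(Proposition 1.8.9 and Corollary 1.8.10 of \cite{La})
If $\mathcal E$ is an $m$-regular vector bundle on a projective space in characteristic zero, then ${\rm Sym}^a\mathcal E$ is $am$-regular.
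\end{Theorem}

\begin{Theorem}\label{TheoremPrimes}(Hoheisel \cite{Ho})
There exists $0<\theta<1$ such that the number of primes in $(x,x+x^{\theta}]$ is asymptotic to $x^{\theta}/\log x$ as $x\rightarrow\infty$.
\end{Theorem}

We next describe the signs of the function (\ref{eqchi}). A bar will always refer to the pair $(n-1,r)$ and a tilde to the pair $(n,r-1)$.

\begin{Lemma}\label{LemmaSpline}
Suppose that $1\le n\le r$.
\begin{enumerate}
\item[1)] The function $\chi_{n,r}$ vanishes outside $[0,r)$. There are numbers $0=a_0<a_1<\cdots<a_{r-n+1}=r$ such that $(-1)^i\chi_{n,r}>0$ on $(a_i,a_{i+1})$, and $a_i+a_{r-n+1-i}=r$.
\item[2)] If $n\ge 2$, then $\overline a_i\le a_i<\overline a_{i+1}<a_{i+1}\le \overline a_{i+2}$ for $0\le i\le r-n$.
\item[3)] If $2\le n<r$, then $\tilde a_i+1<a_{i+1}<\tilde a_{i+1}$ for $0\le i<r-n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $u\ge r$, the sum (\ref{eqchi}) is the $r$-th difference of a polynomial of degree less than $r$, so it is zero. The function is positive on $(0,1)$. We have
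$$
\chi_{n,r}(u)=\int_0^u\chi_{n-1,r}(v)\,dv\quad(n\ge 2),\qquad \chi_{n,r}(u)=\chi_{n,r-1}(u)-\chi_{n,r-1}(u-1),
$$
and $\chi_{1,r}=(-1)^i\binom{r-1}{i}$ on $[i,i+1)$. This gives 1) for $n=1$. By integration, it also gives the symmetry $\chi_{n,r}(r-u)=(-1)^{r-n}\chi_{n,r}(u)$ for $n\ge 2$.

Let $\nu_n$ be the number of sign changes of $\chi_{n,r}$. Since $\chi_{n,r}$ has compact support, $\nu_{n-1}\ge \nu_n+1$ for $2\le n\le r$. As $\nu_1=r-1$ and $\nu_r\ge 0$, we must have $\nu_n=r-n$.

Now let $n\ge 2$. By induction, $\chi_{n,r}$ is strictly monotone, in alternating directions, on the $r-n+2$ intervals $[\overline a_i,\overline a_{i+1}]$. It does not change sign in the first or the last of these, because it vanishes at $0$ and at $r$. It does not change sign at a common endpoint of two of them, because that is a local extremum. So it changes sign exactly once in the interior of each of the other $r-n$ intervals, and it has no other zero in $(0,r)$. This proves 1) and 2).

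For $n\ge 2$ and any real $u$, the sequence $j\mapsto\chi_{n,n}(u+j)$, $j\in\ZZ$, is nonzero and finitely supported. Taking the difference of such a sequence raises its number of sign changes by at least one. Thus $j\mapsto\chi_{n,r}(u+j)$ has at least $r-n$ sign changes, so $u+\ZZ$ meets every interval $(a_i,a_{i+1})$. Taking $u=a_i$ shows that $a_{i+1}-a_i>1$.

Suppose that $2\le n<r$. By what was just shown, $\tilde a_i+1<\tilde a_{i+1}$. The function $(-1)^i(\chi_{n,r-1}(u)-\chi_{n,r-1}(u-1))$ is positive at $\tilde a_i+1$ and negative at $\tilde a_{i+1}$, so it has a zero between them. This accounts for all $r-n$ zeros of $\chi_{n,r}$ in $(0,r)$, and proves 3).
\end{proof}

For $0\le i\le r-n$, let $h_i$ be the function which equals $|\chi_{n,r}|$ on $[a_i,a_{i+1})$ and is zero elsewhere. It is the expected shape of the Hilbert function of $H_i(f)$.

Suppose that $n\ge 2$. By 2) of Lemma \ref{LemmaSpline}, $h_i$ increases strictly on $[a_i,\overline a_{i+1}]$ with derivative $\overline h_i$, and decreases strictly on $[\overline a_{i+1},a_{i+1}]$ with derivative $-\overline h_{i+1}$. Expanding binomial coefficients gives
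\begin{equation}\label{eqe}
e(t)=D^{n-1}\chi_{n,r}(t/D)+O(D^{n-2})\quad\mbox{ for } t\ge 0.
\end{equation}

\section{Proofs of the main theorems}\label{SecMain}

We begin with the lemma on powers. It holds for an arbitrary graded module.

\begin{Lemma}\label{LemmaDiv}
Suppose that $n\ge 2$ and that $M$ is a graded $S$-module. Let $g=\sum c_{\xi}\xi$, where $\xi$ runs over the monomials of degree $d$ and the $c_{\xi}$ are indeterminates, and let $L=K(\{c_{\xi}\})$. Let the derivations $\partial_{\xi}=\partial/\partial c_{\xi}$ act on $M_L$ through $L$.

Suppose that $m\in M_L$ is homogeneous and $g^km=0$. For $a\ge 0$, let $X_a$ be the $L$-span of the elements $\phi\,\partial^{\alpha}m$ with $\phi\in S_a$ and $|\alpha|\le a$. Then
$$
S_{D+2k}X_a\subset g^kX_{a+2k}.
$$
\end{Lemma}

\begin{proof}
Let $\mathcal P$ be the commutative polynomial ring over $S_L$ in the symbols $\partial_{\xi}$. Let $\mathcal P_{q,b}$ be its part of degree $q$ in the $x_l$ and degree $b$ in the $\partial_{\xi}$. An element $P=\sum p_{\alpha}\partial^{\alpha}$ acts on $M_L$ by $Pv=\sum p_{\alpha}\partial^{\alpha}v$.

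Let $\delta$ be the $S_L$-derivation of $\mathcal P$ with $\delta(\partial_{\xi})=\xi$. It commutes with multiplication by $g$. Since $g$ is linear in the $c_{\xi}$, the Leibniz rule reads $P(gv)=((g+\delta)P)v$. Hence
\begin{equation}\label{eqLeib}
((g+\delta)^kP)m=P(g^km)=0\quad\mbox{ for all }P\in\mathcal P.
\end{equation}

We claim that
\begin{equation}\label{eqsurj}
\delta:\mathcal P_{q,b+1}\rightarrow\mathcal P_{q+d,b}\quad\mbox{ is surjective if }q\ge b.
\end{equation}
Let $\mathcal E$ be the kernel of the evaluation map $S_d\otimes\mathcal O\rightarrow\mathcal O(d)$ on $\PP^{n-1}$. The long exact cohomology sequence shows that $\mathcal E$ is $1$-regular. In characteristic zero, $\delta$ defines an exact sequence
$$
0\rightarrow{\rm Sym}^{b+1}\mathcal E\rightarrow{\rm Sym}^{b+1}S_d\otimes\mathcal O\rightarrow{\rm Sym}^bS_d\otimes\mathcal O(d)\rightarrow 0.
$$
By Theorem \ref{TheoremReg}, $H^1(({\rm Sym}^{b+1}\mathcal E)(q))=0$ for $q\ge b$. Twisting by $q$ and taking global sections gives (\ref{eqsurj}).

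Put $q=a+2k$. We must show that $Pm\in g^kX_q$ for $P\in\mathcal P_{q+D,b}$ and $b\le a$. Applying (\ref{eqsurj}) $k$ times, we find $Q_0\in\mathcal P_{q,b+k}$ with $\delta^kQ_0=P$. Applying it again, we find $Q_j\in\mathcal P_{q,b+k+j}$ with $\delta Q_j=gQ_{j-1}$ for $1\le j\le k-1$. All of the elements $Q_jm$ lie in $X_q$. We have
$$
\delta^iQ_j=g^iQ_{j-i}\ \mbox{ for }i\le j,\qquad \delta^iQ_j=g^j\delta^{i-j}Q_0\ \mbox{ for }i>j.
$$
Set $z_l=g^{k-l}(\delta^lQ_0)m$ for $1\le l\le k$. Expanding (\ref{eqLeib}) with $Q_j$ in place of $P$ gives
$$
\sum_{l=1}^{k-j}\binom{k}{j+l}z_l=-g^k\sum_{i=0}^j\binom kiQ_{j-i}m\in g^kX_q
$$
for $0\le j\le k-1$. The coefficient of $z_{k-j}$ on the left is $1$. Taking $j=k-1,k-2,\ldots,0$ in turn shows that $z_1,\ldots,z_k\in g^kX_q$. Since $z_k=Pm$, the lemma follows.
\end{proof}

For $1\le n\le r$ we consider the following two statements. Each asserts the existence of a constant $C$ which works for all $d$ and $k$, for all $0\le i\le r-n$, and over every field containing the coefficients of the generic forms.

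\vskip .1truein
\noindent $V(n,r)$: If $H_i(f)_t\ne 0$, then $a_iD-Cw\le t\le a_{i+1}D+Cw$.

\vskip .1truein
\noindent $E(n,r)$: If $t\le s$ and $X$ is a subspace of $H_i(f)_t$, then
\begin{equation}\label{eqE}
(h_i(t/D)+C\eta)\dim S_{s-t}X\ge (h_i(s/D)-C\eta)\dim X.
\end{equation}

Both statements are trivially true, for a large enough $C$, for those $d$ and $k$ such that $\eta$ exceeds a given constant. In proving them we may therefore assume that $\eta$ is small.

\begin{Theorem}\label{TheoremE}
Suppose that $2\le n\le r$. Then $V(n,r)$ and $E(n-1,r)$ imply $E(n,r)$.
\end{Theorem}

\begin{proof}
Let $C$ be a constant for both hypotheses. Fix $i$ and put $M=H_i(f)$. Let $t_0$ be the least nonnegative integer with $t_0\ge a_iD-Cw$, and let $t_1$ be the greatest integer with $t_1<a_{i+1}D-Cw$. By $V(n,r)$, we have $M_t=0$ for $t<t_0$ and $H_{i+1}(f)_t=0$ for $t\le t_1$. For $t_0\le t<rD$, define
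$$
P_t=2Crw+\sum_{j=t_0}^t(\overline h_i(j/D)-C\eta),\qquad R_t=-2Crw+\sum_{j=t+1}^{t_1}(\overline h_{i+1}(j/D)+C\eta).
$$
Each sum has at most $rD$ terms, so
\begin{equation}\label{eqPR}
P_t\ge\sum_{j=t_0}^t(\overline h_i(j/D)+C\eta)>0,\qquad R_t\le\sum_{j=t+1}^{t_1}(\overline h_{i+1}(j/D)-C\eta).
\end{equation}
The sequence $R_t$ is nonincreasing.

Let $y=\sum b_lx_l$, where the $b_l$ are indeterminates over $K$, and let $L=K(b_1,\ldots,b_n)$. The derivation $\partial_l=\partial/\partial b_l$ acts on $M_L$. It preserves $B_L$ for every $K$-subspace $B$ of $M$, and $\partial_l(yv)=x_lv+y\partial_lv$.

We first show that for a subspace $B\subset M_t$, where $t_0<t<rD$,
\begin{equation}\label{eqtop}
\dim(B_L\cap yM_L)\le\frac{P_{t-1}}{P_t}\dim B.
\end{equation}
By (\ref{eqrestrict}), $M_L/yM_L$ is a submodule of $H_i(\overline f)$. Let $U_j\subset H_i(\overline f)_{t-j}$ be the image of
$$
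\{v\in (M_L)_{t-j}\mid y^jv\in B_L\}.
$$
Multiplication by $y^j$ induces a surjection from $U_j$ onto $(B_L\cap y^jM_L)/(B_L\cap y^{j+1}M_L)$, which is an isomorphism for $j=0$. Thus
$$
\dim B\le\sum_{j=0}^{t-t_0}\dim U_j\quad\mbox{ and }\quad\dim U_0=\dim B-\dim(B_L\cap yM_L).
$$
If $j\ge 1$ and $y^jv\in B_L$, then $y^{j-1}(jx_lv+y\partial_lv)=\partial_l(y^jv)\in B_L$. Hence $x_lU_j\subset U_{j-1}$ for all $l$, and so $S_jU_j\subset U_0$. Now $E(n-1,r)$ gives
$$
(\overline h_i((t-j)/D)+C\eta)\dim U_0\ge(\overline h_i(t/D)-C\eta)\dim U_j=(P_t-P_{t-1})\dim U_j.
$$
Summing over $j$ and using (\ref{eqPR}), we obtain $P_t\dim U_0\ge (P_t-P_{t-1})\dim B$ if $P_t\ge P_{t-1}$. This inequality is trivial if $P_t<P_{t-1}$. It is equivalent to (\ref{eqtop}).

We next show that for a subspace $X\subset M_t$, where $t\ge t_0$ and $R_{t+1}>0$,
\begin{equation}\label{eqbottom}
\dim yX_L\ge\frac{R_{t+1}}{R_t}\dim X.
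\end{equation}
Note that $R_{t+1}>0$ forces $t+1<t_1$. Put
$$
Y_j=y^j\big(X_L\cap(0:_{M_L}y^{j+1})\big)\subset(0:_{M_L}y)_{t+j}.
$$
Since $y$ acts nilpotently, $\sum_j\dim Y_j=\dim X$. We also have $\dim yX_L=\dim X-\dim Y_0$.

If $v\in X_L$ and $y^{j+1}v=0$, then differentiating gives $y^{j+1}\partial_lv=-(j+1)x_ly^jv$. The right side is annihilated by $y$, and $\partial_lv\in X_L$. Hence $x_lY_j\subset Y_{j+1}$, and so $S_jY_0\subset Y_j$. By (\ref{eqrestrict}), the surjection $H_{i+1}(\overline f)\rightarrow(0:_{M_L}y)(-1)$ is an isomorphism in degrees at most $t_1$. Thus for $t+1+j\le t_1$, the statement $E(n-1,r)$ gives
$$
(R_t-R_{t+1})\dim Y_j\ge(\overline h_{i+1}((t+1+j)/D)-C\eta)\dim Y_0.
$$
Summing over these $j$ and using (\ref{eqPR}), we obtain $(R_t-R_{t+1})\dim X\ge R_t\dim Y_0$. This is (\ref{eqbottom}).

For $X\subset M_t$ and $B=S_1X$, we have $yX_L\subset B_L\cap yM_L$. Combining (\ref{eqtop}) and (\ref{eqbottom}) and iterating, we find that
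\begin{equation}\label{eqtele}
P_tR_t\dim S_{s-t}X\ge P_sR_s\dim X
\end{equation}
whenever $t_0\le t\le s<rD$ and $R_s>0$.

It remains to estimate $P_tR_t$. Put $\gamma=\overline a_{i+1}$. The functions $\overline h_i$ and $\overline h_{i+1}$ have bounded variation, and $w\ge 1$. Comparing the sums with integrals gives
$$
P_t=Dh_i(\min\{t/D,\gamma\})+O(w),\qquad R_t=Dh_i(\max\{t/D,\gamma\})+O(w).
$$
Since we may assume that $\eta\le 1$, there is a constant $C_1$ such that
$$
\left|\frac{P_tR_t}{D^2h_i(\gamma)}-h_i(t/D)\right|\le C_1\eta\quad\mbox{ for }t_0\le t<rD.
$$
So (\ref{eqtele}) implies (\ref{eqE}), with the constant $C_1$, in the range where it applies. In the other cases (\ref{eqE}) is trivial. If $t<t_0$, then $X=0$. If $s\ge rD$ or $R_s\le 0$, then $h_i(s/D)\le C_1\eta$.
\end{proof}

\begin{Theorem}\label{TheoremV}
Suppose that $2\le n<r$. Then $V(n,r-1)$ and $E(n,r-1)$ imply $V(n,r)$.
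\end{Theorem}

\begin{proof}
Let $C$ be a constant for both hypotheses. Let $K$ be the field generated by the coefficients of $g_1,\ldots,g_{r-1}$, and put $f'=(g_1^k,\ldots,g_{r-1}^k)$. Take $g_r=g$ and $L$ as in Lemma \ref{LemmaDiv}. Fix $i$ with $0\le i<r-n$, and put $M=H_i(f')$, $h=\tilde h_i$ and $b=a_{i+1}$. We will show that there is a constant $\lambda$ such that, for small $\eta$,
\begin{equation}\label{eqinj}
(0:_{M_L}g^k)_t=0\quad\mbox{ for }t\le(b-1)D-\lambda w.
\end{equation}

By 3) of Lemma \ref{LemmaSpline}, both $b-1$ and $b$ lie in $(\tilde a_i,\tilde a_{i+1})$. Since $\chi_{n,r}(b)=0$, we have $h(b-1)=h(b)>0$. So the maximum of $h$ is attained strictly between $b-1$ and $b$. Hence there are constants $\epsilon$ and $\kappa$ such that
\begin{equation}\label{eqslope}
h(b)/2\le h(b-1-u)\le h(b)-\kappa u\quad\mbox{ and }\quad h(b-u)\ge h(b)
\end{equation}
for $0\le u\le\epsilon$. Let $\lambda\ge\max\{4,8C/\kappa\}$ be a constant, to be enlarged below. We may assume that $(\lambda+1)\eta\le\epsilon$ and $C\eta<h(b)/2$. Put $t^*=\lfloor(b-1)D-\lambda w\rfloor$.

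Suppose that (\ref{eqinj}) fails. Since $h(t^*/D)>C\eta$, the statement $E(n,r-1)$ shows that a nonzero homogeneous element of $M_L$ of degree at most $t^*$ has a nonzero multiple of degree $t^*$. Thus there is a nonzero $m\in(M_L)_{t^*}$ with $g^km=0$. Let $X_a\subset(M_L)_{t^*+a}$ be the subspaces of Lemma \ref{LemmaDiv}.

Suppose that $a\ge 0$ and $a+2k\le\lambda w/2$. Then
$$
\frac{t^*+a}{D}=b-1-u\quad\mbox{ and }\quad\frac{t^*+a+D+2k}{D}=b-u',
$$
where $u$ and $u'$ lie in $[\lambda\eta/2,\epsilon]$. By Lemma \ref{LemmaDiv}, $E(n,r-1)$ and (\ref{eqslope}),
\begin{align*}
\dim X_{a+2k}\ge\dim S_{D+2k}X_a&\ge\frac{h(b)-C\eta}{h(b)-\kappa\lambda\eta/2+C\eta}\dim X_a\\
&\ge\Big(1+\frac{\kappa\lambda\eta}{4h(b)}\Big)\dim X_a.
\end{align*}
As $\lambda\eta\le\epsilon$, the last factor is at least $\exp(\kappa_1\lambda\eta)$, for a constant $\kappa_1$ which does not depend on $\lambda$.

Starting from $X_0=Lm$, we can apply this inequality $\lfloor\lambda w/4k\rfloor\ge\lambda w/8k$ times. Since $\eta w=k\log D$, we obtain
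$$
\dim M\ge\exp\Big(\frac{\kappa_1\lambda^2\eta w}{8k}\Big)=D^{\kappa_1\lambda^2/8}.
$$
By (\ref{eqlength}), $\dim M\le D^{n+r}$. This is a contradiction once $\kappa_1\lambda^2>8(n+r)$, which proves (\ref{eqinj}).

Now apply (\ref{eqadd}) to $H_{i+1}(f)$. The term on the left vanishes in degrees less than $a_{i+1}D-Cw$, by $V(n,r-1)$ and the inequality $a_{i+1}<\tilde a_{i+1}$. The term on the right vanishes in degrees at most $a_{i+1}D-\lambda w$, by (\ref{eqinj}). This gives the lower bounds in $V(n,r)$, the one for $H_0(f)$ being trivial. The upper bounds follow from them, by (\ref{eqdual}) and the identity $a_{i+1}=r-a_{r-n-i}$.
\end{proof}

We now prove Theorem \ref{TheoremKoszul}, which is the statement $V(n,r)$.

If $n=1$, then every $g_j^k$ is a nonzero multiple of $x_1^D$. So $H_i(f)$ is a direct sum of $\binom{r-1}{i}$ copies of $(K[x_1]/(x_1^D))(-iD)$. Since $a_i=i$ and $h_i$ is constant on $[i,i+1)$, both $V(1,r)$ and $E(1,r)$ hold.

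Suppose that $n\ge 2$ and that $E(n-1,r)$ holds for all $r\ge n-1$. The statement $V(n,n)$ holds because $f$ is then a regular sequence. For each $r\ge n$, Theorem \ref{TheoremE} shows that $V(n,r)$ implies $E(n,r)$, and Theorem \ref{TheoremV} shows that these two imply $V(n,r+1)$. By induction, $V(n,r)$ and $E(n,r)$ hold for all $r\ge n\ge 1$. \qed

\vskip .2truein

To remove the dependence on $\log k$ we need one more lemma. Say that a sequence of forms of positive degree is regular below degree $T$ if its higher Koszul homology vanishes in all degrees less than $T$. This does not depend on the order of the sequence.

\begin{Lemma}\label{LemmaFactor}
Let $\phi$ and $\psi$ be forms of positive degree. If $(f',\phi\psi)$ is regular below degree $T$, then $(f',\phi)$ is regular below degree $T-\deg\psi$.
\end{Lemma}

\begin{proof}
By (\ref{eqadd}) and the graded Nakayama lemma, a sequence $(f',\phi)$ is regular below degree $T$ if and only if $f'$ is regular below degree $T$ and $\phi$ is injective on $(S/(f'))_t$ for $t<T-\deg\phi$. If $\phi\psi$ is injective in some degree, then so is $\phi$.
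\end{proof}

We now prove Theorem \ref{TheoremMain}. Put $W=k\sqrt{d\log d}$. We first show that there is a constant $C$ such that
\begin{equation}\label{eqgoal}
f\mbox{ is regular below degree }\tau D-CW,\mbox{ and }I_t=S_t\mbox{ for }t>\tau D+CW.
\end{equation}

Let $N=2^r(rd+1)^n$. By Theorem \ref{TheoremPrimes}, there is a constant $A$ such that whenever $d\ge 2$ and $k>d^A$, we have $k^{\theta}\le k/d$ and the product of the primes in $(k,k+k^{\theta}]$ is greater than $N!$.

If $k\le d^A$, then $w\le\sqrt{A+1}\,W$, so (\ref{eqgoal}) follows from Theorem \ref{TheoremKoszul}.

Suppose that $k>d^A$. By Theorem \ref{TheoremKoszul} with exponent $1$, there are numbers
$$
T_{\pm}=\tau d\pm C_2\sqrt{d\log d},
$$
with $C_2$ a constant, such that $(g_1,\ldots,g_r)$ is regular below degree $T_-$ and its ideal contains every form of degree greater than $T_+$. This ideal also contains $S_{rd}$.

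Consider the differential of the Koszul complex of $g_1,\ldots,g_r$ in degrees at most $rd$. In monomial bases it is a square matrix of size at most $N$. Each entry is zero or, up to sign, one of the indeterminate coefficients. Choose a nonzero minor of the largest possible size, and let $\Delta$ be a nonzero coefficient of this polynomial. Then $\Delta$ is an integer and $|\Delta|\le N!$. By the choice of $A$, there is a prime $p$ with
$$
k<p\le k+k/d
$$
which does not divide $\Delta$.

Let $g_1',\ldots,g_r'$ be forms of degree $d$ with indeterminate coefficients, over a perfect field of characteristic $p$. The matrix has the same rank for these forms, so each of its graded blocks does. Their Koszul homology therefore has the same dimensions as that of $g_1,\ldots,g_r$ in degrees at most $rd$. In particular, they are regular below degree $T_-$, and their ideal contains every form of degree greater than $T_+$.

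The polynomial ring is free over its subring of $p$-th powers, on the monomials with all exponents less than $p$. So if $H_i(g_1',\ldots,g_r')$ has Hilbert series $\Phi_i(z)$, then $H_i((g_1')^p,\ldots,(g_r')^p)$ has Hilbert series
$$
\Phi_i(z^p)(1+z+\cdots+z^{p-1})^n.
$$
The rank of a matrix of integer polynomials can only drop on reduction modulo $p$. Returning to characteristic zero, we conclude that $(g_1^p,\ldots,g_r^p)$ is regular below degree $pT_-$, and that its ideal contains every form of degree greater than $p(T_++n)$.

This ideal is contained in $I$, and
$$
p(T_++n)\le\tau D+O(W).
$$
Applying Lemma \ref{LemmaFactor} once for each generator shows that $f$ is regular below degree
$$
pT_--r(p-k)d\ge\tau D-O(W).
$$
This completes the proof of (\ref{eqgoal}).

Finally we compare the Hilbert function with $F$. Suppose that $t<\tau D-CW$. Taking Euler characteristics gives $\dim(S/I)_j=e(j)$ for all $j\le t$. If all of these numbers are positive, then $F(t)=e(t)=\dim(S/I)_t$. If one of them is zero, then $(S/I)_t=0$ and $F(t)=0$.

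By 2) of Lemma \ref{LemmaSpline}, $\overline a_1<\tau<\overline a_2$. So the derivative of $\chi_{n,r}$ is continuous and negative near $\tau$. By (\ref{eqe}), and since $e(rD)=0$, there is a $j\le\tau D+O(1)$ with $e(j)\le 0$. After enlarging $C$, we therefore have $F(t)=0=\dim(S/I)_t$ for $t>\tau D+CW$. \qed

\section{Asymptotic formulas and other families of forms}\label{SecCons}

\subsection{Asymptotic formulas}
We prove Theorem \ref{TheoremAsym}. We continue to write $W=k\sqrt{d\log d}$, so that $W/D=\sqrt{(\log d)/d}$.

Both $\dim(S/I)_t$ and $F(t)$ are $O(D^{n-1})$, and $\dim S/I\le D^n$. So the theorem is clear for bounded $d$, and we may assume that $d$ is large.

Let $y$ be a general linear form. Then $(S/(I,y))_t=0$ for $t>\overline a_1D+O(W)$. This follows from Theorem \ref{TheoremMain} in $n-1$ variables if $n\ge 3$, and it is clear if $n=2$. Since $\overline a_1<\tau$, for large $d$ the Hilbert function of $S/I$ is nonincreasing from the last degree $t'$ below the window of Theorem \ref{TheoremMain} onward.

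The function $\chi_{n,r}$ is Lipschitz and vanishes at $\tau$. So (\ref{eqe}) shows that $e(t)=O(WD^{n-2})$ when $t=t'$ and when $t$ is in the window. For $t$ in the window we thus have
$$
0\le\dim(S/I)_t\le e(t')=O(WD^{n-2})\quad\mbox{ and }\quad 0\le F(t)\le|e(t)|=O(WD^{n-2}).
$$
This proves the first formula.

The window contains $O(W)$ degrees. Summing over $t$ and using (\ref{eqe}) again gives
$$
\dim S/I=\sum_{t\le t'}e(t)+O(W^2D^{n-2})=D^n\int_0^{\tau}\chi_{n,r}(u)\,du+O(D^{n-1})+O(W^2D^{n-2}).
$$
Both error terms are $O(D^n(\log d)/d)$, which proves the second formula. \qed

\subsection{Families of forms which contain the powers}

\begin{Theorem}\label{TheoremFamily}
Suppose that $r>n\ge 2$, $d\ge 2$ and $D=kd$, and that $K$ is algebraically closed. Let $Z\subset S_D$ be an irreducible closed subvariety which contains the $k$-th power of every form of degree $d$. Then the conclusions of Theorem \ref{TheoremMain} hold, with the same constant $C$, for the ideal generated by $r$ general members of $Z$.
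\end{Theorem}

\begin{proof}
The two conditions in (\ref{eqgoal}) define an open subset of the irreducible variety $Z^r$. This subset is nonempty, since it contains $(g_1^k,\ldots,g_r^k)$ for general $g_i$. The comparison with $F$ in the proof of Theorem \ref{TheoremMain} used only these two conditions.
\end{proof}

Taking $Z=S_D$ gives the comparison with general forms stated in the introduction. The theorem also applies to general products $G_1^{k_1}\cdots G_s^{k_s}$ in which each $\deg G_j$ is a multiple of $d$, and to determinants of general $k\times k$ matrices of forms of degree $d$. In each case the width of the excluded window, relative to $D$, tends to zero as $d\rightarrow\infty$, uniformly in the exponents and in the size of the matrices.

\end{document}
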